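\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Jn}{\mathsf{Join}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\Jump}{\mathsf{Jump}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\EHA}{\mathbf{E\text{-}HA}^\omega}
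\newcommand{\ACA}{\mathbf{ACA}}
\newcommand{\RCA}{\mathbf{RCA}}
\newcommand{\ID}{\mathbf{ID}}
\newcommand{\PiCA}[1]{\Pi^1_{#1}\text{-}\mathbf{CA}_0}
\newcommand{\QFAC}{\mathbf{QF\text{-}AC}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\level}[1]{\mathrm{level}(#1)}
\newcommand{\ap}[1]{\langle #1\rangle}
\newcommand{\apc}[2]{\langle #1\,;\,#2\rangle}

\begin{document}

\title{Schwichtenberg's Bar Recursion Closure Theorem at All Type Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwichtenberg proved that System $\T$ is closed under the rule of bar recursion of type levels $0$ and $1$, and Oliva and Steila turned this into an explicit translation. From level $2$ on, closure fails. We determine what replaces it at every level. At level $2$ we give an explicit translation which defines bar recursion with a $\T$-definable stopping functional from bar recursion of level $1$. The converse also holds, and neither continuity nor bar induction is used. For every $n\ge1$ we then prove that the closure of $\T$ under the rule of level $n+1$ defines exactly the provably recursive functions of $\PiCA{n}$. Schwichtenberg's theorem supplies the case $n=0$ of this statement. We also find the exact strength of each nesting depth; for instance, $k$ nested applications at level $2$ correspond to $\ID_k$. It follows that the explicit translation extends neither to nested applications nor to any higher level.
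\end{abstract}

\maketitle

\section{Introduction}

G\"odel's System $\T$ \cite{Goedel} gives a functional interpretation of arithmetic. To interpret analysis, Spector \cite{Spector} added, for finite types $\tau$ and $\sigma$, the schema
\begin{equation}\label{br}
\BR^{\tau,\sigma}(G,H,Y)(s)=
\begin{cases}
G(s) & \text{if } Y(\hat s)<|s|,\\
H(s)(\lambda x^\tau.\BR^{\tau,\sigma}(G,H,Y)(s*x)) & \text{otherwise.}
\end{cases}
\end{equation}
Here $s\colon\tau^*$, and $Y\colon\tau^\NN\to\NN$ is the \emph{stopping functional}. The \emph{level} of the bar recursion is the type level of $\tau$. The \emph{rule} of bar recursion permits \eqref{br} only when $Y$ is a closed term that has already been constructed.

Schwichtenberg \cite{Schwichtenberg} showed that the rule of levels $0$ and $1$ does not lead out of $\T$. Oliva and Steila \cite{OS} proved this by a direct translation which is uniform in $G$ and $H$, and they bounded the recursors it needs. Their theorem cannot hold as it stands at level $2$ or above \cite{Howard68,OS}. So the question at those levels is what the rule does define.

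We answer this question for all levels. Write $\BR_n$ for unrestricted bar recursion of levels at most $n$.
\begin{enumerate}
\item At level $2$ there is still a direct translation, with $\T+\BR_1$ as its target. For closed $Y$ in $\T$, bar recursion of level $2$ is definable from $\BR_1$, uniformly in $G$ and $H$. Conversely, $\BR_1$ is definable from such instances (Theorem \ref{level2}).
\item For every $n\ge1$, the closure of $\T$ under the rule of level $n+1$ defines exactly the provably recursive functions, and type $2$ functionals, of $\PiCA{n}$. With at most $k$ nested applications the corresponding theory is $\ID_k$ if $n=1$. If $n\ge2$, it is $\ACA$ together with a chain of $k$ $\beta_n$-models (Theorem \ref{main}).
\item The first result is best possible. For $n\ge2$, the rule of level $n+1$ with $Y$ in $\T$ is strictly stronger than $\BR_n$. Moreover $\T+\BR_1$ is not closed under the rule of level $2$ (Corollary \ref{sharp}).
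\end{enumerate}
The first result is syntactic and holds at all finite types. The second concerns definable objects of types $1$ and $2$.

Section \ref{sec-par} shows that the rule tolerates parameters. Section \ref{sec-two} constructs the translation for level $2$. Section \ref{sec-main}, which uses Section \ref{sec-two} only in its final corollary, treats all levels.

\subsection{The rule of bar recursion}

As in \cite{OS}, finite types are built from $\NN$ by arrows, products and finite sequences. We have $\level{\NN}=0$ and $\level{\rho\to\rho'}=\max\{\level{\rho}+1,\level{\rho'}\}$, while products and sequences do not raise the level. The fragment $\T_i$ has recursors of levels at most $i$. The theory $\EHA$ is extensional Heyting arithmetic in all finite types.

\begin{definition}
Let $\R^\ell_0=\T$. The system $\R^\ell_{k+1}$ extends $\R^\ell_k$ by a constant $\BR_Y^{\tau,\sigma}$ for every $\tau$ of level at most $\ell$, every $\sigma$, and every closed term $Y\colon\tau^\NN\to\NN$ of $\R^\ell_k$. This constant takes the arguments $G,H,s$ and satisfies \eqref{br} for that $Y$. We put $\R^\ell=\bigcup_k\R^\ell_k$.
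\end{definition}

Thus $\R^\ell$ is the closure of $\T$ under the rule of level $\ell$. By induction on $k$, the theorem of Oliva and Steila shows that $\R^1$ defines the same functionals as $\T$.

\begin{remark}[Related work]
Kohlenbach \cite{Kohlenbach99} allowed parameters of levels $0$ and $1$ in Schwichtenberg's theorem. For $\tau=\NN$, the construction of \cite{OS} was recast by Kawai \cite{Kawai} in terms of neighbourhood functions, and by Xu \cite{Xu20,Xu26} as an instance of a monadic translation. Section \ref{sec-two} uses Xu's form of the translation, with a generic element in the sense of Escard\'o \cite{Escardo}, but with a different interpretation of the ground type. Passing from the rule to the unrestricted schema by raising the type goes back to Howard \cite{Howard68}, who also gave an ordinal analysis of bar recursion of type $0$ \cite{Howard80}. Section \ref{sec-main} uses Spector's solution for countable choice \cite{Spector}, and Kreisel's representation of analytical formulas by functionals \cite{Kreisel}. Finite chains of $\beta_n$-models were used to analyse comprehension by Pacheco and Yokoyama \cite{PY}. Lemma \ref{compact} adapts a compactness argument which Suzuki and Yokoyama \cite{SY} give for $n=1$. We know of no earlier determination of the strength of the rule at a level above $1$.
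\end{remark}

\begin{notation}
We write $|s|$ for the length of $s$, and $*$ for both appending and concatenation. The sequence $\hat s$ is $s$ padded with the zero object of the relevant type. The initial segment of length $i$ of a finite or infinite sequence $\alpha$ is $\bar\alpha i$. Pairs are written $\apc{a}{b}$, with components selected by the subscripts $1$ and $2$. A map applied to a finite sequence acts on each entry.
\end{notation}

\section{Parameters in the Stopping Functional}\label{sec-par}

A parameter of low level can be stored in the first entry of the sequence. Information of any level can be carried along with the entries, provided that the stopping functional does not read it.

\begin{lemma}[$\EHA$]\label{param}
Let $\tau$ and $\kappa$ have level at most $\ell$. Let $Y[p]\colon\tau^\NN\to\NN$ be a term of $\R^\ell_k$ with no free variable other than $p^\kappa$. Let $\rho$ be any type, and let $\pi\colon\rho\to\tau$ be a closed $\T$-term with $\pi(0)=0$. Then a term $\xi[p]$ of $\R^\ell_{k+1}$ satisfies \eqref{br}, for entries of type $\rho$ and the stopping functional $\lambda\gamma.Y[p](\pi\circ\gamma)$.
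\end{lemma}

\begin{proof}
Consider the closed stopping functional
\[
Y'(\beta)=Y[\beta(0)_1](\lambda i.\beta(i+1)_2)+1
\]
for entries of type $\kappa\times\tau$. Given $s\colon\rho^*$, let $s^p$ consist of $\apc p0$ followed by the pairs $\apc0{\pi(s_i)}$ for $i<|s|$. Then $Y'(\widehat{s^p})<|s^p|$ if and only if $Y[p](\pi\circ\hat s)<|s|$. Put
\begin{align*}
H'(w)(q)&=\lambda s.H(s)(\lambda x.q(\apc0{\pi x})(s*x)),\\
\xi[p](G,H)(s)&=\BR_{Y'}^{\kappa\times\tau,\ \rho^*\to\sigma}(\lambda w.G,H')(s^p)(s).
\end{align*}
Since $(s*x)^p=s^p*\apc0{\pi x}$, one unfolding of $\BR_{Y'}$ gives the required equation.
\end{proof}

\begin{corollary}\label{axiom}
For $n\ge1$, $\BR_n$ is definable in $\R_1^{n+1}$.
\end{corollary}

\begin{proof}
If $\level\tau\le n$, then $\kappa=\tau^\NN\to\NN$ has level at most $n+1$. Take $Y[p]=p$ and let $\pi$ be the identity.
\end{proof}

\section{The Rule of Type Level 2}\label{sec-two}

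In \cite{OS} the translation produces a bar on which $Y$ becomes constant. At level $2$ such a bar need not exist (see Section \ref{sec-ex}). We shall instead attach operators to sets of nodes. An operator allows a recursive definition to be unfolded at each node of its set that a path meets.

Until Theorem \ref{level2}, let $\tau=\NN^\NN\to\NN$, let $\sigma$ be arbitrary, and put
\[
I=\tau^*,\qquad A=I\to\sigma,\qquad C=I^*\to(A\to A)\to A.
\]
We argue in $\EHA$ with the defining equations of $\BR_1$.

\subsection{Unfolding operators}

For $c\colon C$ and $w\colon I^*$ we write $c_w$ for $c(w)$.

\begin{definition}
An operator $c\colon C$ \emph{unfolds at} $w*s$, where $w\colon I^*$ and $s\colon I$, if
\[
c_w(E)(s)=E(c_{w*s}(E))(s)\qquad\text{for all }E\colon A\to A.
\]
Fix a node $t\colon I$ and write $t_j=\bar tj$ for $j\le|t|$. The letter $X$ ranges over subsets of $\{0,\dots,|t|\}$, coded by numbers. We write $c\Vdash X$ if $c$ unfolds at $\ap{t_{j_1},\dots,t_{j_r}}$ whenever $r\ge1$ and $j_1<\dots<j_r$ are in $X$.
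\end{definition}

The node $t$ is the one at which we shall verify \eqref{br}. None of the terms constructed below depends on it. Every $c$ satisfies $c\Vdash\emptyset$, and $c\Vdash X$ is inherited by subsets of $X$. For a decidable predicate $\chi$ on $I$, let $X[\chi]=\{j\in X:\chi(t_j)\}$. Let $X_{>j}=\{j'\in X:j'>j\}$.

\begin{lemma}\label{ops}
There are $\T$-definable operations $\Sup$, $\Fin$ and $\Jn$ with the following properties.
\begin{enumerate}
\item[(a)] If $d\colon I\to C$ and $d(t_j)\Vdash X_{>j}$ for all $j\in X$, then $\Sup(d)\Vdash X$.
\item[(b)] If $X$ has at most $r$ elements, then $\Fin(r)\Vdash X$.
\item[(c)] If $c\Vdash X[\chi]$ and $c'\Vdash X[\neg\chi]$, then $\Jn_\chi(c,c')\Vdash X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define
\[
\Sup(d)_{\ap{}}(E)(s)=E(d(s)_{\ap{}}(E))(s),\qquad \Sup(d)_{\ap s*w}=d(s)_w.
\]
This operator unfolds at every $\ap s$. For nonempty $w$, it unfolds at $\ap s*w$ whenever $d(s)$ unfolds at $w$.

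(b) Put $\Fin(0)=0^C$ and $\Fin(r+1)=\Sup(\lambda s.\Fin(r))$, and use (a).

(c) We combine the two operators lexicographically. Let $w^+$ be the subsequence of those entries of $w$ which satisfy $\chi$. Let $w^-$ be the longest final segment of $w$ with no such entry. For $f,g\colon A$, let $[f,g](s)$ be $f(s)$ if $\chi(s)$, and $g(s)$ otherwise. Given $E$, define
\begin{align*}
J(f,u)&=[\,f,\ c'_u(\lambda g.E([f,g]))\,],\\
E'(f)&=E(J(f,\ap{})),\\
\Jn_\chi(c,c')_w(E)&=J(c_{w^+}(E'),w^-).
\end{align*}
Write $e=\Jn_\chi(c,c')$ and $f=c_{w^+}(E')$. Let $w*s$ come from an increasing sequence in $X$.

If $\chi(s)$, then $(w*s)^+=w^+*s$ and $(w*s)^-=\ap{}$. As $c$ unfolds at $w^+*s$,
\[
e_w(E)(s)=f(s)=E'(c_{w^+*s}(E'))(s)=E(e_{w*s}(E))(s).
\]
If $\neg\chi(s)$, then $(w*s)^+=w^+$ and $(w*s)^-=w^-*s$. As $c'$ unfolds at $w^-*s$,
\[
e_w(E)(s)=c'_{w^-}(\lambda g.E([f,g]))(s)=E(J(f,w^-*s))(s)=E(e_{w*s}(E))(s).\qedhere
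\]
\end{proof}

\begin{definition}
Let $\NN^\circ=(I\to\NN)\times((\NN\to C)\to C)$, and write its elements as $x=\apc{\Val_x}{K_x}$. We call $x$ \emph{sound} if, for all $X$ and all $c\colon\NN\to C$,
\[
\forall v\,\bigl(c(v)\Vdash X[\Val_x=v]\bigr)\quad\text{implies}\quad K_x(c)\Vdash X.
\]
\end{definition}

Soundness is a computational substitute for the assertion that $\Val_x$ takes only finitely many values along each path. The next lemma says that it is preserved by an arbitrary type $2$ functional. This is the only place where $\BR_1$ is used.

\begin{lemma}\label{app}
There is a term $\App$ of $\T+\BR_1$ with the following property. Let $F\colon\tau$ and $x\colon\NN\to\NN^\circ$, and put $z(s)=\lambda m.\Val_{x(m)}(s)$. If every $x(m)$ is sound, then so is $\apc{F\circ z}{\App(F,x)}$.
\end{lemma}

\begin{proof}
The idea is that of the tree proof of the Bolzano--Weierstrass theorem. We sort the nodes $s$ into a tree according to the successive values of $z(s)$. Soundness of the $x(m)$ plays the role of finite branching. Along a branch we collect a convergent sequence of functions on which $F$ grows, and Spector's stopping condition ends the branch.

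Let $c\colon\NN\to C$ be given. Put $b_0=0^C$ and $b_{m+1}=\Jn_{F\circ z=m}(c(m),b_m)$. For $h\colon\NN^\NN$ write $h^+=\lambda k.h(k)+1$. For $\beta\colon\NN\to\NN^\NN$, let $r_k$ be the largest $r\le k+1$ with $\beta(r)(0)>0$, or $0$ if there is none. Put
\[
Z(\beta)=F\bigl(\lambda k.\max\{\beta(r_k)(k)-1,\,0\}\bigr).
\]
Define $d\colon(\NN^\NN)^*\to C$ by bar recursion of level $1$. If $Z(\hat u)<|u|$, let $d(u)=0^C$. Otherwise, with $m=|u|$, let
\begin{equation}\label{d}
d(u)=\Jn_{F\circ z\le m}\Bigl(b_{m+1},\ \Sup\bigl(\lambda s.K_{x(m)}(\lambda v.d(u*z(s)^+))\bigr)\Bigr).
\end{equation}
Finally put $\App(F,x)(c)=d(\ap{})$.

Assume that $c(v)\Vdash X[F\circ z=v]$ for all $v$. By Lemma \ref{ops}(c) and induction, $b_m\Vdash X[F\circ z<m]$ for all $m$. Call $(z_0,\dots,z_{m-1};X')$ \emph{admissible} if $X'\subseteq X$ and
\begin{enumerate}
\item[(i)] $F(z_r)>r$ for $r<m$;
\item[(ii)] $z_r$ and $z_{r'}$ agree below $r$, for $r\le r'<m$;
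\item[(iii)] $z_r$ and $z(t_j)$ agree below $r$, for $r<m$ and $j\in X'$;
\item[(iv)] $z(t_j)$ and $z(t_{j'})$ agree below $m$, for $j,j'\in X'$.
\end{enumerate}

\smallskip\noindent
\textbf{Claim.} If $(z_0,\dots,z_{m-1};X')$ is admissible and $u=\ap{z_0^+,\dots,z_{m-1}^+}$, then $d(u)\Vdash X'$.

\smallskip
The case $m=0$, $X'=X$ gives the lemma. We prove the claim by induction on the number of elements of $X'$.

First we check that $Z(\hat u)\ge m$. This is trivial for $m=0$. If $m>0$, then for $\beta=\hat u$ we have $r_k=\min\{k+1,m-1\}$. Hence $z_{r_k}(k)=z_{m-1}(k)$ by (ii), and $Z(\hat u)=F(z_{m-1})\ge m$ by (i). So \eqref{d} applies.

We know that $b_{m+1}\Vdash X'[F\circ z\le m]$. Let $X''=X'[F\circ z>m]$, take $j\in X''$, and put $z_m=z(t_j)$. By parts (a) and (c) of Lemma \ref{ops}, it is enough to show
\[
K_{x(m)}(\lambda v.d(u*z_m^+))\Vdash X''_{>j}.
\]
As $x(m)$ is sound, it is enough to show $d(u*z_m^+)\Vdash X_v$ for each $v$, where
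\[
X_v=\{j'\in X''_{>j}:z(t_{j'})(m)=v\}.
\]
Now $(z_0,\dots,z_m;X_v)$ is admissible. The new instance of (i) holds because $j\in X''$. The new instances of (ii) and (iii) follow from the old (iii) and (iv), respectively. The new (iv) follows from the old (iv) and the definition of $X_v$. Since $X_v\subseteq X'\setminus\{j\}$, the induction hypothesis applies.
\end{proof}

\subsection{Translation}

Products and sequences can be eliminated from a closed term of type $\tau^\NN\to\NN$ by the usual coding. So it suffices to translate terms with arrow types only. Put $(\rho\to\rho')^\circ=\rho^\circ\to{\rho'}^\circ$ and
\[
\eta(v)=\apc{\lambda s.v}{\lambda c.c(v)}.
\]
For $g\colon\NN\to\rho^\circ$, define $g^\dagger\colon\NN^\circ\to\rho^\circ$ by
\begin{align*}
g^\dagger(x)&=\apc{\lambda s.\Val_{g(\Val_x(s))}(s)}{\lambda c.K_x(\lambda v.K_{g(v)}(c))}&&\text{if }\rho=\NN,\\
g^\dagger(x)(y)&=(\lambda v.g(v)(y))^\dagger(x)&&\text{if $\rho$ is an arrow type.}
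\end{align*}

\begin{definition}
The translation $(\cdot)^\circ$ renames variables, commutes with abstraction and application, and acts on constants by
\[
0^\circ=\eta(0),\qquad
\mathsf{Succ}^\circ=(\lambda v.\eta(v+1))^\dagger,\qquad
\Rec^\circ=\lambda a,f.\,(\Rec(a,f\circ\eta))^\dagger.
\]
The \emph{generic sequence} is $\Omega=\omega^\dagger\colon(\tau^\NN)^\circ$, where $\omega(v)(f)$ has the components
\begin{align*}
\Val(s)&=\hat s(v)(\lambda m.\Val_{f(\eta(m))}(s)),\\
K(c)&=\Jn_{\lambda s.|s|\le v}\bigl(\Fin(v+1),\ \Sup(\lambda s.\App(\hat s(v),f\circ\eta)(c))\bigr).
\end{align*}
\end{definition}

\subsection{Verification}

Define relations $\sim_\rho$ between $\rho^\circ$ and $I\to\rho$ as follows. We have $x\sim_\NN y$ if $x$ is sound and $\Val_x=y$. We have $f\sim_{\rho\to\rho'}g$ if $x\sim_\rho y$ always implies $f(x)\sim_{\rho'}\lambda s.g(s)(y(s))$.

\begin{lemma}\label{fund}
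Every closed $\T$-term $a$ satisfies $a^\circ\sim\lambda s.a$. Moreover $\Omega\sim\lambda s.\hat s$.
\end{lemma}

\begin{proof}
Clearly $\eta(v)\sim\lambda s.v$. Next we show:
\begin{equation}\label{bind}
\text{if }g(v)\sim_\rho h_v\text{ for all }v\text{ and }x\sim_\NN y,\text{ then }g^\dagger(x)\sim_\rho\lambda s.h_{y(s)}(s).
\end{equation}
For $\rho=\NN$ the first component is correct by definition. For soundness, suppose $c(v')\Vdash X[\Val_{g^\dagger(x)}=v']$ for all $v'$. On $X[y=v]$ the functions $\Val_{g^\dagger(x)}$ and $\Val_{g(v)}$ agree. So soundness of $g(v)$ gives $K_{g(v)}(c)\Vdash X[y=v]$ for each $v$, and soundness of $x$ gives $K_{g^\dagger(x)}(c)\Vdash X$. For an arrow type, apply both sides to related arguments and use induction on $\rho$.

The first assertion is proved by induction on terms, with related values assigned to the free variables. Variables, abstraction, application and $0$ are immediate, and $\mathsf{Succ}$ is a case of \eqref{bind}. For $\Rec$, let $a\sim a'$ and $f\sim f'$. Induction on $v$ gives
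\[
\Rec(a,f\circ\eta)(v)\sim\lambda s.\Rec(a'(s),f'(s))(v),
\]
and \eqref{bind} completes the case.

For the second assertion, by \eqref{bind} it suffices to show $\omega(v)\sim_\tau\lambda s.\hat s(v)$. Let $f\sim h$. Then $f(\eta(m))$ is sound, with first component $\lambda s.h(s)(m)$. So $\omega(v)(f)$ has the correct first component $\Val(s)=\hat s(v)(h(s))$.

Suppose $c(v')\Vdash X[\Val=v']$ for all $v'$. The set $\{j\in X:j\le v\}$ has at most $v+1$ elements. For $j\in X_{>v}$ the functional $\widehat{t_j}(v)$ is always the same entry $F$ of $t$, and so $\Val(t_j)=F(h(t_j))$. By Lemma \ref{app}, $\App(F,f\circ\eta)(c)\Vdash X_{>j}$ for each such $j$. Lemma \ref{ops} now gives $K(c)\Vdash X$.
\end{proof}

\begin{theorem}[$\EHA+\BR_1$]\label{level2}
Let $\level\tau\le2$, let $\sigma$ be any type, and let $Y\colon\tau^\NN\to\NN$ be a closed $\T$-term. From $Y$ one can effectively construct a closed term $\xi$ of $\T+\BR_1$ such that $\xi(G,H)(s)$ satisfies \eqref{br} for all $G,H,s$. Hence $\R^2_1$ and $\T+\BR_1$ define the same functionals at all finite types.
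\end{theorem}

\begin{proof}
First let $\tau=\NN^\NN\to\NN$. Call $s$ \emph{open} if $Y(\hat s)\ge|s|$. Let $w(s)$ list the open proper initial segments of $s$ in order of length. For $f\colon A$, let $f^G(s)$ be $f(s)$ if $s$ is open, and $G(s)$ otherwise. Define
\begin{align*}
c&=K_{Y^\circ(\Omega)}(\lambda v.\Fin(v+1)),\\
E(f)(s)&=H(s)(\lambda x.f^G(s*x)),\\
\xi(G,H)&=\bigl(\lambda s.c_{w(s)}(E)(s)\bigr)^G.
\end{align*}
Equation \eqref{br} holds by definition at nodes which are not open. Let $t$ be open, and put $X=\{j\le|t|:t_j\text{ is open}\}$. By Lemma \ref{fund}, $Y^\circ(\Omega)$ is sound and has first component $\lambda s.Y(\hat s)$. If $j\in X$ and $Y(\widehat{t_j})=v$, then $j\le v$. So $c\Vdash X$ by Lemma \ref{ops}(b), and in particular $c$ unfolds at $w(t)*t$. Since $w(t*x)=w(t)*t$, we obtain
\[
\xi(G,H)(t)=E(c_{w(t)*t}(E))(t)=H(t)(\lambda x.\xi(G,H)(t*x)).
\]

Any other $\tau$ of level at most $2$ is a retract of $\NN^\NN\to\NN$, by standard $\T$-terms $e$ and $r$ with $r\circ e=\mathrm{id}$ and $r(0)=0$. Let $\xi'$ be the term just constructed for $\lambda\alpha.Y(r\circ\alpha)$. Then
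\[
\xi(G,H)(s)=\xi'\bigl(\lambda w.G(rw),\ \lambda w,q.H(rw)(q\circ e)\bigr)(es)
\]
is as required. The last assertion follows together with Corollary \ref{axiom}.
\end{proof}

\begin{remark}
Let $\tau=\NN^\NN\to\NN$ and $m=\max\{3,\level\sigma\}$. Then $C$ has level $m+2$, and $\rho^\circ$ has level $\level\rho+m+3$. So for $Y$ in $\T_i$, written with arrow types only, $\xi$ lies in $\T_{i+m+3}$ extended by the single constant $\BR^{\NN\to\NN,C}$. By Lemma \ref{param}, the theorem also holds when $Y$ has parameters of level at most $2$.
\end{remark}

\subsection{Illustrative example}\label{sec-ex}

Consider $Y(\alpha)=\alpha(0)(\lambda m.\alpha(m+1)(\lambda k.0))$. Let $F(g)$ be $1$ if $g$ has infinitely many nonzero values, and $0$ otherwise. This $F$ belongs to Bezem's model of bar recursion \cite{Bezem}. If $s$ begins with $F$, then $\lambda\beta.Y(s*\beta)$ is not constant, however long $s$ is. So in that model no bar secures $Y$ in the sense of \cite{OS}.

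Our construction still applies. Since $g^\dagger(\eta(v))=g(v)$, it gives
\[
c=\Jn_{\lambda s.|s|\le0}\Bigl(\Fin(1),\ \Sup\bigl(\lambda s.\App(\hat s(0),x)(\lambda v.\Fin(v+1))\bigr)\Bigr),
\]
where $x(m)=\omega(m+1)(\lambda y.\eta(0))$. The recursion unfolds once at the root. It reads $F$ at the next open node, and then continues under the control of the level $1$ bar recursion \eqref{d} for $F$.

\section{Main Result}\label{sec-main}

Fix $n\ge1$. Closed terms are now interpreted in the Kleene--Kreisel continuous functionals $\CC$. This is an extensional model of bar recursion of all levels. It contains every infinite sequence of elements of a given type, and each value $Y(\alpha)$ is determined by an initial segment of $\alpha$ \cite{LN}.

For a system of terms, $\F(\cdot)$ is the class of functions $\NN\to\NN$ that it defines. For a theory, $\F(\cdot)$ is the class of its provably recursive functions. A functional $\NN^\NN\to\NN$ is provably recursive if it is computed by an oracle machine which provably halts on every oracle.

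\subsection{Chains of $\beta_n$-models}

We follow \cite{Simpson} for second order arithmetic, and pass freely between sets and functions. The theory $\ACA$ is $\ACA_0$ with induction for all formulas. A \emph{$\beta_n$-model} is a countable coded $\omega$-model of $\ACA_0$ for which $\Sigma^1_n$ formulas with parameters are absolute. Let $\B_k(f)$ be the formula
\[
\text{there are $\beta_n$-models $M_1,\dots,M_k$ with }f\in M_1\in\dots\in M_k,
\]
and let $\B^n_k$ be the sentence $\B_k(\lambda x.0)$. If $M\in M'$ and $M'$ is a $\beta_n$-model, then $M$ is a $\beta_n$-model if and only if $M'$ satisfies that it is. We use three standard facts.

\begin{enumerate}
\item[(S1)] The theory $\ACA_0+\forall f\,\B_1(f)$, which is strong $\Sigma^1_n$ dependent choice, contains $\PiCA n$ and is conservative over it for $\Pi^1_4$ sentences \cite[\S\S VII.6--VII.7]{Simpson}.
\item[(S2)] $\ACA_0$ proves that if the hyperjump of $X$ exists, then $X$ belongs to a $\beta_1$-model \cite[Lemma VII.2.9]{Simpson}.
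\item[(S3)] There is a $\Sigma^1_n$ formula $\delta(i,f,h,g)$ for which $\ACA_0$ proves the following. Suppose that a sequence of functions $(g_i)$ satisfies, for every $i$,
\[
\exists g\,\delta(i,f,\ap{g_0,\dots,g_{i-1}},g)\to\delta(i,f,\ap{g_0,\dots,g_{i-1}},g_i).
\]
Then the $g_i$ form a $\beta_n$-model containing $f$.
\end{enumerate}
For (S3), let $i$ code a pair $(e,j)$ with $j\le i$. Let $\delta$ be the $e$-th instance of a universal $\Sigma^1_n$ formula in $f$, $g$ and the first $j$ entries of $h$. Then every solvable $\Sigma^1_n$ condition with parameters among $f,g_0,g_1,\dots$ has a solution $g_i$, and the Tarski--Vaught argument applies.

\begin{lemma}\label{compact}
Let $\psi(f)$ be arithmetical.
\begin{enumerate}
\item[(a)] If $\ACA\vdash\B_k(f)\to\psi(f)$, then $\ACA_0\vdash\B_{k+1}(f)\to\psi(f)$ and $\PiCA n\vdash\forall f\,\psi(f)$.
\item[(b)] If $\PiCA n\vdash\forall f\,\psi(f)$, then $\ACA_0\vdash\B_k(f)\to\psi(f)$ for some $k\geq1$.
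\end{enumerate}
\end{lemma}

\begin{proof}
(a) The last model of a chain of length $k+1$ satisfies $\B_k(f)$ and each axiom of $\ACA$, and hence $\psi(f)$. The second conclusion follows by (S1).

(b) Suppose not. By compactness there is a model $\mathcal N$ of $\ACA_0$ with an $f$ such that $\neg\psi(f)$, and with $\beta_n$-models $f\in M_1\in M_2\in\cdots$ indexed by the standard numbers. Let $\mathcal N'$ have the same numbers as $\mathcal N$, and as its sets the members of the $M_j$. It satisfies $\ACA_0$. By the Tarski--Vaught argument, $\Sigma^1_n$ formulas are absolute between $\mathcal N'$ and $\mathcal N$. So each $M_j$ is a $\beta_n$-model in $\mathcal N'$. Thus $\mathcal N'$ satisfies $\forall g\,\B_1(g)$ and $\neg\psi(f)$, contrary to (S1).
\end{proof}

\subsection{The upper bound}

We use the Scott--Ershov domains of partial continuous functionals over the flat natural numbers. The domain for $\tau^*$ is the lifted sum of the finite powers of the domain for $\tau$. An element is an ideal of compact elements, and so is coded by a set of numbers. Application, abstraction and least fixed points are arithmetically definable, and $\ACA_0$ proves their equations. Reading $\Rec$ and $\BR$ as least solutions of their equations gives every closed term a recursively enumerable denotation.

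\emph{Totality} is defined by recursion on types. The total elements of type $\NN$ are the numbers. A function is total if it sends total elements to total elements. A pair, or a sequence of defined length, is total if its entries are. The total elements of level $0$ are coded by numbers, so totality at level $1$ is arithmetical. By induction on types, totality at levels at most $n+1$ is $\Pi^1_n$. It is therefore absolute for $\beta_n$-models.

The model $\CC$ is the extensional collapse of the total elements \cite{Ershov,LN}. So the denotation of a closed term $a$ of type $\NN\to\NN$ or $\NN^\NN\to\NN$ provides a machine computing the value of $a$ in $\CC$. In $\ACA_0$, if $a$ is total in a coded $\omega$-model of $\ACA_0$, then this machine halts on every input in that model.

\begin{lemma}[$\ACA_0$]\label{step}
Let $\level\tau\le n+1$, let $M$ be a $\beta_n$-model, and let $Y\in M$ be a total element of type $\tau^\NN\to\NN$. Then $\lambda G,H.\BR^{\tau,\sigma}(G,H,Y)$ is total in $M$.
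\end{lemma}

\begin{proof}
Let $G,H,s$ be total in $M$, and let $x_0,x_1,\dots$ list the elements of type $\tau$ which are total in $M$. By absoluteness, $s$ and all the $x_i$ are total. For $u\in\NN^*$ put $s_u=s*\ap{x_{u_0},\dots,x_{u_{|u|-1}}}$. Then $Y(\widehat{s_u})$ is defined. Form the tree of those $u$ such that $Y(\widehat{s_{u'}})\ge|s_{u'}|$ for every proper initial segment $u'$ of $u$.

A path through this tree would give a total sequence $\alpha$, which we take to be undefined at the undefined index. Then $Y(\alpha)$ is a number $v$. By continuity $Y(\widehat{\bar\alpha m})=v<m$ for all large $m$, a contradiction. So the tree is well-founded, and $\ACA_0$ proves induction along it for arithmetical formulas.

The statement that $\BR(G,H,Y)(s_u)$ is total in $M$ is arithmetical in $M$. If $Y(\widehat{s_u})<|s_u|$, it follows from the totality of $G$ in $M$. Otherwise every $u*i$ is in the tree, and the induction hypothesis says that $\lambda x.\BR(G,H,Y)(s_u*x)$ is total in $M$. The statement then follows from the totality of $H$ in $M$.
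\end{proof}

\begin{theorem}\label{upper}
Let $k\ge1$ and let $a$ be a closed term of $\R_k^{n+1}$. Then $\ACA$ proves that $a$ is total in $M_1$ whenever $M_1\in\dots\in M_k$ are $\beta_n$-models. For $n=1$ this is provable in $\ACA_0$.
\end{theorem}

\begin{proof}
We use induction on $k$. The combinators and the constants of $\T$ are total in $M_1$; for the recursors this needs only arithmetical induction. Application preserves totality. So it remains to treat a constant $\BR_Y$ with $Y$ in $\R^{n+1}_{k-1}$.

If $k>1$, the induction hypothesis for $M_2\in\dots\in M_k$ says that $Y$ is total in $M_2$. We then apply Lemma \ref{step} inside $M_2$, to the model $M_1$. If $k=1$, then $Y$ is a $\T$-term. It is total by full induction, and Lemma \ref{step} applies directly.

Only this last step uses more than $\ACA_0$, and for $n=1$ it can be replaced as follows. Given a total $\alpha\colon\tau^\NN$, relativize totality to the elements which are recursively enumerable in $\alpha$. These are closed under application and include the denotations of closed terms. Relativized totality is arithmetical in $\alpha$, so $\ACA_0$ proves that $Y$ is total in this sense. The relativization does not change totality at levels $0$ and $1$. Hence $\alpha$, which has level at most $2$, is also total in this sense. So $Y(\alpha)$ is defined.
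\end{proof}

\subsection{The lower bound}

Let $\Sy_k$ be weakly extensional classical arithmetic in all finite types, in the language of $\R_k^{n+1}$. We include quantifier-free choice $\QFAC$ at all types, and all universal sentences of the language which are true in $\CC$. Here quantifier-free formulas are built from equations between numbers. The theory $\Sy_0$ contains $\RCA_0$ and full induction.

The negative translation followed by G\"odel's interpretation gives the following \cite[Chapter 10]{Kohlenbach08}.
\begin{enumerate}
\item[(D)] If $\Sy_k$ proves a sentence $\forall\vec x\,\exists\vec y\,\theta$ with $\theta$ quantifier-free, then $\forall\vec x\,\theta(\vec x,\vec a(\vec x))$ is true in $\CC$ for some closed terms $\vec a$ of $\R_k^{n+1}$.
\end{enumerate}
By prenexing and $\QFAC$, every formula is equivalent in $\Sy_k$ to one of the form $\exists b\forall z\,\theta$ with $\theta$ quantifier-free. For analytical formulas we need a bound on the level of $b$. A formula is in \emph{normal form} if it consists of alternating blocks of function quantifiers, followed by number quantifiers of the opposite kind to the last block and a primitive recursive matrix.

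\begin{lemma}\label{normal}
For $r\ge1$, a $\Pi^1_r$ or $\Sigma^1_r$ formula in normal form is equivalent in $\Sy_0$ to a formula $\exists b\forall z\,\theta$, where $\theta$ is quantifier-free and $b$ has level at most $r+1$. The same holds for a disjunction of two such formulas.
\end{lemma}

\begin{proof}
We show by induction that a $\Pi^1_r$ formula is equivalent to $\forall x\exists y\,\theta$, with $x$ of level at most $r$ and $y$ of level at most $r-1$. This is clear for $r=1$. By $\QFAC$ such a formula is equivalent to $\exists b\forall x\,\theta(x,b(x))$, with $b$ of level at most $r+1$. A $\Pi^1_{r+1}$ formula is then equivalent to $\forall f,b\,\exists x\,\neg\theta$, which completes the induction and the $\Pi^1_r$ case. The $\Sigma^1_r$ case follows by negating $\forall x\exists y\,\theta$. For a disjunction, add to $b$ a number which selects the disjunct.
\end{proof}

One application of the rule yields dependent choice up to a length prescribed by a term.

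\begin{lemma}\label{dc}
Let $\tau$ and the variables $\vec p$ have level at most $n+1$. Let $Y[\vec p\,]\colon\tau^\NN\to\NN$ be a term of $\R_k^{n+1}$ with no other free variables. For every formula $P(s,a)$, with arbitrary parameters, $\Sy_{k+1}$ proves
\[
\forall s^{\tau^*}\exists a^\tau P(s,a)\ \to\ \exists\alpha\,\forall i\le Y[\vec p\,](\alpha)\ P(\bar\alpha i,\alpha(i)).
\]
\end{lemma}

\begin{proof}
Write $P(s,a)$ as $\exists b\forall z\,\theta(s,a,b,z)$. Let $\rho$ be the type of pairs $\apc ab$, and let $\pi$ be the first projection. For $s\colon\rho^*$ and $x\colon\rho$, let $\theta'(s,x,z)$ be $\theta(\pi s,x_1,x_2,z)$. Write $Y'(\gamma)=Y[\vec p\,](\pi\circ\gamma)$.

The premise implies $\forall s,q\,\exists x\,\theta'(s,x,q(x))$. So $\QFAC$ gives $\varepsilon$ with
\begin{equation}\label{eps}
\theta'(s,\varepsilon_s(q),q(\varepsilon_s(q)))\qquad\text{for all }s,q.
\end{equation}
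It suffices to find $\gamma$ such that $\forall z\,\forall i\le Y'(\gamma)\,\theta'(\bar\gamma i,\gamma(i),z)$. If there is none, $\QFAC$ gives $Z$ such that
\begin{equation}\label{Z}
\neg\,\forall i\le Y'(\gamma)\ \theta'(\bar\gamma i,\gamma(i),Z(\gamma))\qquad\text{for all }\gamma.
\end{equation}
By Lemma \ref{param}, $\R^{n+1}_{k+1}$ defines Spector's functional, uniformly in $\varepsilon$, $Z$ and $\vec p$:
\[
\Gamma(s)=\begin{cases}\hat s&\text{if }Y'(\hat s)<|s|,\\ \Gamma(s*\varepsilon_s(q_s))&\text{otherwise,}\end{cases}
\qquad\text{where } q_s=\lambda x.Z(\Gamma(s*x)).
\]
Let $\gamma=\Gamma(\ap{})$.

We compute $\gamma$ in $\CC$, for arbitrary values of the variables. Put $s_0=\ap{}$ and $s_{i+1}=s_i*\varepsilon_{s_i}(q_{s_i})$. By continuity there is a least $l$ with $Y'(\widehat{s_l})<l$, and then $\gamma=\Gamma(s_i)=\widehat{s_l}$ for all $i\le l$. For $i\le Y'(\gamma)$ we have $i<l$, and hence
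\[
\bar\gamma i=s_i,\qquad\gamma(i)=\varepsilon_{s_i}(q_{s_i}),\qquad q_{s_i}(\gamma(i))=Z(\gamma).
\]
So for $i\le Y'(\gamma)$, the instance of \eqref{eps} with $s=\bar\gamma i$ and $q=q_s$ implies $\theta'(\bar\gamma i,\gamma(i),Z(\gamma))$. This assertion is a universal sentence true in $\CC$, and so is an axiom of $\Sy_{k+1}$. It makes \eqref{eps} and \eqref{Z} contradictory.
\end{proof}

\begin{definition}
Let $U(\alpha,\vec p\,)=\forall z\,\theta(\alpha,z,\vec p\,)$ be a universal formula in the language of $\T$, where $\alpha\colon\tau^\NN$ and $\vec p$ have level at most $n+1$. We call $U$ \emph{locally satisfiable} if there are a formula $P(s,a,\vec p\,)$ and a $\T$-term $L(\alpha,z,\vec p\,)$ such that $\Sy_0$ proves
\[
\forall s\exists a\,P(s,a,\vec p\,)\qquad\text{and}\qquad
\bigl(\forall i\le L(\alpha,z,\vec p\,)\ P(\bar\alpha i,\alpha(i),\vec p\,)\bigr)\to\theta(\alpha,z,\vec p\,).
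\]
\end{definition}

\begin{lemma}\label{elim}
Let $U(\alpha,\vec p\,)$ be locally satisfiable, and let $\varphi(\vec p\,)$ be an existential formula in the language of $\T$. If $\Sy_k\vdash U(\alpha,\vec p\,)\to\varphi(\vec p\,)$, then $\Sy_{k+1}\vdash\varphi(\vec p\,)$.
\end{lemma}

\begin{proof}
Write $\varphi$ as $\exists y\,\varphi_0$. By (D) there are terms $z(\alpha,\vec p\,)$ and $y(\alpha,\vec p\,)$ of $\R^{n+1}_k$ such that
\[
\theta(\alpha,z(\alpha,\vec p\,),\vec p\,)\to\varphi_0(y(\alpha,\vec p\,),\vec p\,)
\]
is true in $\CC$. Its universal closure is therefore an axiom. Lemma \ref{dc}, applied to $Y[\vec p\,](\alpha)=L(\alpha,z(\alpha,\vec p\,),\vec p\,)$, gives an $\alpha$ which satisfies the antecedent.
\end{proof}

\begin{theorem}\label{lower}
Let $\varphi(x,f)$ be $\Sigma^0_1$, let $k\ge1$, and suppose $\ACA\vdash\B_k(f)\to\varphi(x,f)$. Then $\Sy_{k+1}\vdash\varphi(x,f)$. If $n\ge2$, then $\Sy_k\vdash\varphi(x,f)$.
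\end{theorem}

\begin{proof}
Let $\Jump$ be the $\Pi^1_2$ sentence
\[
\forall h\exists g\forall x,y\,\bigl(h(x,y)=0\to h(x,g(x))=0\bigr).
\]
Over $\Sy_0$ it implies every axiom of $\ACA$. We first show that $\Sy_1\vdash\Jump$. If it fails for $h$, then $\QFAC$ gives $p\colon\NN^\NN\to\NN$ such that every $g$ fails at $x=p(g)$ for some $y$. This contradicts Lemma \ref{dc}, taken with $Y[p]=p$ and with the formula $\forall y\,(h(|s|,y)=0\to h(|s|,a)=0)$ as $P(s,a)$.

Next take $\delta$ as in (S3), in normal form. By Lemma \ref{normal}, the formula
\[
\exists g'\,\delta(i,f,h,g')\to\delta(i,f,h,g)
\]
is equivalent in $\Sy_0$ to some $\exists b\forall z\,\theta(i,f,h,g,b,z)$, with $b$ of level at most $n+1$. Let $\tau$ be the type of pairs $\apc gb$. Let $P(s,\apc gb,f)$ be $\forall z\,\theta(|s|,f,h,g,b,z)$, where $h$ lists the first components of the entries of $s$. Classical logic and the above equivalence give $\forall s\exists a\,P$. Hence the universal formula
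\[
U(\alpha,f)\ =\ \forall i\,P(\bar\alpha i,\alpha(i),f)
\]
is locally satisfiable. By (S3), $\Jump$ and $U(\alpha,f)$ imply that the first components of $\alpha$ form a $\beta_n$-model $M(\alpha)$ containing $f$.

Put $U_1=U(\alpha_1,f)$ and $U_{j+1}=U(\alpha_{j+1},M(\alpha_j))$. The hypothesis of the theorem gives
\begin{equation}\label{chain}
\Sy_0\vdash\Jump\wedge U_1\wedge\dots\wedge U_k\to\varphi.
\end{equation}
So $\Sy_1$ proves $U_k\to(U_1\wedge\dots\wedge U_{k-1}\to\varphi)$. The formula in parentheses is equivalent to an existential one. It does not contain $\alpha_k$, and its free variables have level at most $n+1$. Thus Lemma \ref{elim} removes $U_k$. Removing $U_{k-1},\dots,U_1$ in the same way, we reach $\Sy_{k+1}\vdash\varphi$.

If $n\ge2$, use Lemma \ref{normal} to write $\Jump$ as $\exists b\,U_0(b)$, with $U_0$ universal and $b$ of level at most $3\le n+1$. Replace $\Jump$ by $U_0(b)$ in \eqref{chain}, and treat $b$ as a further parameter. Starting from $\Sy_0$, the $k$ eliminations give $\Sy_k\vdash U_0(b)\to\varphi$. Since $\Sy_1\vdash\exists b\,U_0(b)$, we conclude that $\Sy_k\vdash\varphi$.
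\end{proof}

\subsection{The case $n=1$}

For $n=1$, Theorems \ref{upper} and \ref{lower} leave a gap of one application of the rule. We now close it. Let $\ID_k$ be the classical theory of $k$ times iterated positive arithmetical inductive definitions \cite{BFPS}.

Fix a standard enumeration $\mathcal T^X_e$ of the trees primitive recursive in $X$, and identify pairs $(e,u)$, where $u\in\NN^*$, with numbers. Let $\HJ(X,W)$ be the conjunction of the universal closures of
\begin{align*}
(e,u)\in W&\ \leftrightarrow\ u\notin\mathcal T_e^X\vee\forall y\,(e,u*y)\in W,\\
(e,u)\in W&\ \to\ \forall g\exists l\ u*\bar gl\notin\mathcal T^X_e.
\end{align*}
This $\Pi^1_1$ formula says that $W$ consists of the $(e,u)$ such that $\mathcal T_e^X$ has no path through $u$. Indeed, outside $W$ a path is found by choosing least successors. So $W$ is a version of the hyperjump of $X$, and $X$ is recursive in $W$. Let $\mathsf H_k$ assert that there are $W_1,\dots,W_k$ with $\HJ(W_{j-1},W_j)$ for $1\le j\le k$, where $W_0=\emptyset$.

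\begin{lemma}\label{id}
The theories $\ID_k$ and $\ACA_0+\mathsf H_k$ have the same arithmetical theorems, and $\ACA_0+\mathsf H_k\vdash\B^1_k$.
\end{lemma}

\begin{proof}
The first assertion is well known, and we recall the argument. In $\ACA_0+\mathsf H_k$, interpret each inductive predicate as the intersection of all sets closed under its operator. Inductively, a predicate of rank $j$ is $\Pi^1_1$ in $W_{j-1}$, and so is a set recursive in $W_j$. The axioms of $\ID_k$ follow by arithmetical comprehension.

Conversely, the definable sets of a model of $\ID_k$ form a model of $\ACA_0$. Take for $W_j$ the least fixed point of the first clause of $\HJ(W_{j-1},W)$. Its induction axiom excludes definable paths through its members, which is the second clause.

For the last assertion, (S2) gives a $\beta_1$-model $M_k$ containing $W_{k-1}$. It satisfies $\mathsf H_{k-1}$. By induction on $k$ it satisfies $\B^1_{k-1}$, and this supplies the rest of the chain.
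\end{proof}

\begin{lemma}\label{idlower}
Let $n=1$ and let $\varphi(x)$ be $\Sigma^0_1$. If $\ACA_0+\mathsf H_k\vdash\forall x\,\varphi(x)$, then $\Sy_k\vdash\forall x\,\varphi(x)$.
\end{lemma}

\begin{proof}
There is a number $m$ such that $\RCA_0$ proves $\forall x\,\varphi$ from the hypothesis that $W_1,\dots,W_k$ and the first $m$ Turing jumps of $W_k$ exist. Otherwise, compactness gives a model of $\RCA_0+\neg\forall x\,\varphi$ in which $W_1,\dots,W_k$ and all standard finite jumps of $W_k$ exist. The sets recursive in one of these jumps would then form a model of $\ACA_0+\mathsf H_k+\neg\forall x\,\varphi$.

We describe a hyperjump together with $m$ jumps by one locally satisfiable formula. Write the jump of a set $D$ as $\{x:\exists y\,\Kl^D(x,y)\}$, where Kleene's predicate $\Kl^D(x,y)$ consults $D$ only below $y$. Let an entry $\alpha(x)$ consist of $m+1$ bits, numbers $y_0(x),\dots,y_m(x)$, and a functional $F_x\colon\NN^\NN\to\NN$. Its type has level $2$. The bits define sets $D_0,\dots,D_m$. Let $V(\alpha,X)$ say that, for all $x=(e,u)$, $y$, $g$ and $r<m$:
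\begin{enumerate}
\item[(i)] if $x\in D_0$, then $(e,u*y)\in D_0$ and $u*\bar g(F_x(g))\notin\mathcal T^X_e$;
\item[(ii)] if $x\notin D_0$, then $u\in\mathcal T^X_e$ and $(e,u*y_0(x))\notin D_0$;
\item[(iii)] $\Kl^{D_r}(x,y)$ implies $x\in D_{r+1}$, and $x\in D_{r+1}$ implies $\Kl^{D_r}(x,y_{r+1}(x))$.
\end{enumerate}
This is a universal formula. It implies $\HJ(X,D_0)$, and that each $D_{r+1}$ is the jump of $D_r$.

To see that $V$ is locally satisfiable, let $\psi_0(e,u)$ be the formula $\forall g\exists l\ u*\bar gl\notin\mathcal T_e^X$. Let $\psi_{r+1}(x)$ be $\exists y\,\Kl^{\psi_r}(x,y)$, where the oracle is replaced by the finite list of truth values of $\psi_r$ below $y$. For $|s|=x=(e,u)$, let $P(s,a,X)$ say the following about the entry $a$.
\begin{itemize}
\item Its bits are the truth values of $\psi_0(x),\dots,\psi_m(x)$.
\item If $\psi_0(x)$, then $u*\bar g(F_x(g))\notin\mathcal T^X_e$ for all $g$. If not, then $\neg\psi_0(e,u*y_0(x))$.
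\item If $\psi_{r+1}(x)$, then $y_{r+1}(x)$ is a witness for it.
\end{itemize}
Classical logic and $\QFAC$ give $\forall s\exists a\,P$. Each instance of (i)--(iii) reads $\alpha$ only at $x$, at $(e,u*y)$, at $(e,u*y_0(x))$, and below $y$ and the $y_{r+1}(x)$. The instance follows from $P$ at these places, so their maximum serves as $L$.

Now put $U_1=V(\alpha_1,\emptyset)$ and $U_{j+1}=V(\alpha_{j+1},D_0(\alpha_j))$. By the choice of $m$, we have $\Sy_0\vdash U_1\wedge\dots\wedge U_k\to\varphi$. Applying Lemma \ref{elim} $k$ times gives $\Sy_k\vdash\varphi$.
\end{proof}

\subsection{The closure theorem}

The upper and lower bounds now match.

\begin{theorem}\label{main}
Let $n,k\ge1$.
\begin{enumerate}
\item[(a)] A function $\NN\to\NN$, or a functional $\NN^\NN\to\NN$, is definable in $\R^{n+1}$ if and only if it is provably recursive in $\PiCA n$.
\item[(b)] $\F(\R^2_k)=\F(\ID_k)$.
\item[(c)] If $n\ge2$, then $\F(\R_k^{n+1})=\F(\ACA+\B^n_k)$.
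\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $a$ be a closed term of $\R_k^{n+1}$. By Theorem \ref{upper}, $\ACA$ proves that $\B_k(f)$ implies that the machine for $a$ halts on $f$, or on every number if $a$ has type $\NN\to\NN$. By Lemma \ref{compact}(a), $\PiCA n$ proves that it always halts. Conversely, suppose $\PiCA n$ proves that a machine always halts. By Lemma \ref{compact}(b) and Theorem \ref{lower}, so does some $\Sy_{k+1}$. Then (D) gives a term of $\R^{n+1}$ for the halting computation, from which the output is read off primitive recursively.

(b) Theorem \ref{upper} and Lemma \ref{id} give the inclusion from left to right. Lemmas \ref{id} and \ref{idlower}, with (D), give the converse.

(c) Combine Theorems \ref{upper} and \ref{lower} with (D).
\end{proof}

Part (a) also holds for $n=0$, where $\PiCA0$ is $\ACA_0$. That case is the closure theorem of \cite{Schwichtenberg,OS}, together with the classical fact that the provably recursive functionals of $\ACA_0$ are those of $\T$.

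\begin{corollary}\label{sharp}
For every $n\ge1$,
\[
\F(\T+\BR_n)\subseteq\F(\R^{n+1}_1)\subsetneq\F(\R_2^{n+1})\subsetneq\dots\subsetneq\F(\R^{n+1})\subsetneq\F(\T+\BR_{n+1}).
\]
The first inclusion is an equality if and only if $n=1$. In particular:
\begin{enumerate}
\item[(a)] for $n\ge2$, some bar recursion of level $n+1$ with a closed $\T$-term as its stopping functional is not definable in $\T+\BR_n$;
\item[(b)] $\T+\BR_1$ is not closed under the rule of level $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Q$ be a true finitely axiomatized extension of $\ACA_0$, and let $Q^+$ be $Q$ with full induction. Then $Q^+$ proves uniform reflection for $Q$ \cite{KL}. So it proves the totality of a function which diagonalizes over $\F(Q)$, and $\F(Q)\subsetneq\F(Q^+)$. Put $Q_k=\ACA_0+\B^n_k$.

The first inclusion is Corollary \ref{axiom}. For $n=1$ it is an equality by Theorem \ref{level2}. A stopping functional for $\BR_n$ has level at most $n+1$, so it is total whenever it is total in a $\beta_n$-model. By Lemma \ref{step}, $\ACA_0$ proves of each closed term of $\T+\BR_n$ that it is total in every $\beta_n$-model. For $n\ge2$ it follows that
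\[
\F(\T+\BR_n)\subseteq\F(Q_1)\subsetneq\F(Q_1^+)=\F(\R_1^{n+1}).
\]

For the strictness of the hierarchy, Theorems \ref{upper} and \ref{lower} give, when $n=1$,
\[
\F(\R^2_k)\subseteq\F(Q_k)\subsetneq\F(Q_k^+)\subseteq\F(\R^2_{k+1}).
\]
When $n\ge2$, Theorem \ref{main}(c) and Lemma \ref{compact}(a) give
\[
\F(\R^{n+1}_k)=\F(Q_k^+)\subseteq\F(Q_{k+1})\subsetneq\F(Q_{k+1}^+)=\F(\R^{n+1}_{k+1}).
\]

For the last inclusion, define $\Sy$ in the same way as $\Sy_k$, but over $\T+\BR_{n+1}$. In this system the construction of Lemma \ref{param} works for a variable $Y$, with no initial entry and no shift by $1$. So Lemma \ref{dc} holds in $\Sy$ for a variable $Y$. Consequently $\Sy$ proves $\exists\alpha\,U$ for every locally satisfiable $U$. For otherwise $\QFAC$ gives a counterexample $z(\alpha)$ to each $\alpha$, and we apply Lemma \ref{dc} to $Y(\alpha)=L(\alpha,z(\alpha),\vec p\,)$. By the proof of Theorem \ref{lower}, $\Sy$ then contains $Q^+$ for $Q=\ACA_0+\forall f\,\B_1(f)$. By (S1), Theorem \ref{main}(a) and (D) for $\Sy$,
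\[
\F(\R^{n+1})=\F(Q)\subsetneq\F(Q^+)\subseteq\F(\T+\BR_{n+1}).
\]

Statement (a) follows from the strictness of the first inclusion. Statement (b) follows from Theorem \ref{level2} and $\F(\R^2_1)\ne\F(\R^2_2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bezem} M. Bezem, Strongly majorizable functionals of finite type: a model for barrecursion containing discontinuous functionals, \emph{J. Symbolic Logic} 50 (1985), 652--660.

\bibitem{BFPS} W. Buchholz, S. Feferman, W. Pohlers and W. Sieg, \emph{Iterated Inductive Definitions and Subsystems of Analysis}, Lecture Notes in Mathematics 897, Springer, 1981.

\bibitem{Ershov} Yu. L. Ershov, Model $\mathbb C$ of partial continuous functionals, in \emph{Logic Colloquium 76}, North-Holland, 1977, 455--467.

\bibitem{Escardo} M. Escard\'o, Continuity of G\"odel's system T definable functionals via effectful forcing, \emph{Electron. Notes Theor. Comput. Sci.} 298 (2013), 119--141.

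\bibitem{Goedel} K. G\"odel, \"Uber eine bisher noch nicht ben\"utzte Erweiterung des finiten Standpunktes, \emph{Dialectica} 12 (1958), 280--287.

\bibitem{Howard68} W. A. Howard, Functional interpretation of bar induction by bar recursion, \emph{Compositio Math.} 20 (1968), 107--124.

\bibitem{Howard80} W. A. Howard, Ordinal analysis of bar recursion of type zero, \emph{Compositio Math.} 42 (1980), 105--119.

\bibitem{Kawai} T. Kawai, Representing definable functions of $\mathrm{HA}^\omega$ by neighbourhood functions, arXiv:1901.11270, 2019.

\bibitem{Kohlenbach99} U. Kohlenbach, On the no-counterexample interpretation, \emph{J. Symbolic Logic} 64 (1999), 1491--1511.

\bibitem{Kohlenbach08} U. Kohlenbach, \emph{Applied Proof Theory: Proof Interpretations and their Use in Mathematics}, Springer, 2008.

\bibitem{Kreisel} G. Kreisel, Interpretation of analysis by means of constructive functionals of finite types, in \emph{Constructivity in Mathematics}, North-Holland, 1959, 101--128.

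\bibitem{KL} G. Kreisel and A. L\'evy, Reflection principles and their use for establishing the complexity of axiomatic systems, \emph{Z. Math. Logik Grundlagen Math.} 14 (1968), 97--142.

\bibitem{LN} J. Longley and D. Normann, \emph{Higher-Order Computability}, Springer, 2015.

\bibitem{OS} P. Oliva and S. Steila, A direct proof of Schwichtenberg's bar recursion closure theorem, \emph{J. Symbolic Logic} 83 (2018), 70--83; arXiv:1607.05237.

\bibitem{PY} L. Pacheco and K. Yokoyama, Determinacy and reflection principles in second-order arithmetic, arXiv:2209.04082, 2022.

\bibitem{Schwichtenberg} H. Schwichtenberg, On bar recursion of types 0 and 1, \emph{J. Symbolic Logic} 44 (1979), 325--329.

\bibitem{Simpson} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{Spector} C. Spector, Provably recursive functionals of analysis: a consistency proof of analysis by an extension of principles formulated in current intuitionistic mathematics, in \emph{Recursive Function Theory}, Proc. Sympos. Pure Math. 5, American Mathematical Society, 1962, 1--27.

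\bibitem{SY} Y. Suzuki and K. Yokoyama, On the $\Pi^1_2$ consequences of $\Pi^1_1$-$\mathsf{CA}_0$, arXiv:2402.07136, 2024.

\bibitem{Xu20} C. Xu, A Gentzen-style monadic translation of G\"odel's System T, in \emph{FSCD 2020}, LIPIcs 167; arXiv:1908.05979.

\bibitem{Xu26} C. Xu, The Gentzen-style monadic translation of G\"odel's System T revisited, arXiv:2610.05187, 2026.

\end{thebibliography}

\end{document}
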